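\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd}
\usepackage{geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\res}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Ic}[1]{\mathbf{I}_{#1}}
\newcommand{\Zc}[1]{\mathbf{Z}_{#1}}
\newcommand{\Zloc}[1]{\mathbf{Z}_{#1,\mathrm{loc}}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\CAT}{CAT}

\title{A short solution of the asymptotic Plateau problem for strongly immovable cycles}
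\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isleifsson proved that every strongly immovable cycle in the Tits boundary of a proper Hadamard space is spanned by an area minimizing local cycle, and he determined how the solutions behave at infinity. We give a short proof of the whole theorem. It rests on one blow-down argument, which applies to any cycle that is asymptotic to the cone over the given data and obeys the same mass bound, minimizing or not. Limits in asymptotic cones are taken by testing currents against sequences of Lipschitz functions, so that the limit of the cone can be read off from its parametrization.
\end{abstract}

\section{Introduction}

An asymptotic Plateau problem asks for a complete area minimizing variety with prescribed behaviour at infinity. Anderson \cite{And} solved it in real hyperbolic space, and his result was carried over to other negatively curved manifolds in \cite{Gro,BL,Lan03}.

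In a Hadamard space, that is, a complete \(\CAT(0)\) space, flats can obstruct the existence of solutions. Kleiner and Lang \cite{KL} showed that in a proper Hadamard space of asymptotic rank \(m\geq2\), solutions exist for all compactly supported \((m-1)\)-cycles in the Tits boundary. Isleifsson \cite{Isl} replaced the restriction on the dimension by an isolation property called \emph{strong immovability}, which is related to the work of Huang, Kleiner and Stadler on Morse quasiflats \cite{HKS1,HKS2}. The purpose of this paper is to give a simpler proof of his theorem.

We write \(\Ic{k}(X)\) for the integral \(k\)-currents of finite mass in \(X\), \(\Zc{k}(X)\) for the cycles among them, and \(\Zloc{k}(X)\) for the locally integral \(k\)-cycles. Following \cite{KL}, for a locally integral \(k\)-current \(E\) we put
\[
F_{p,r}(E)\coloneqq r^{-k-1}\inf\{\Mass(V) : V\in\Ic{k+1}(X),\ \spt(E-\partial V)\cap B(p,r)=\emptyset\}
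\]
and
\[
F_\infty(E)\coloneqq\limsup_{r\to\infty}F_{p,r}(E),\qquad
\Theta_\infty(E)\coloneqq\limsup_{r\to\infty}r^{-k}\|E\|(B(p,r)).
\]
The last two quantities are independent of \(p\). The remaining notation is explained in Section~\ref{prelim}, and strong immovability in Definition~\ref{def:imm}.

\begin{theorem}[{\cite[Theorem 1.1]{Isl}}]\label{main}
Let \(X\) be a proper Hadamard space, let \(k\geq1\), and let \(\bar Z\in\Zc{k-1}(\partial_TX)\) be strongly immovable. Write \(R_q\in\Zloc{k}(X)\) for the cone over \(\bar Z\) with vertex \(q\in X\). Fix any \(p\in X\), and call \(S\in\Zloc{k}(X)\) a \emph{solution} if it is absolutely area minimizing and \(F_\infty(S-R_p)=0\).
\begin{enumerate}[label=\emph{(\roman*)}]
\item There is a solution \(S\), and it satisfies \(F_\infty(S-R_q)=0\) for all \(q\in X\).
\item For every solution \(S\), the dilated cycles \((\varrho_{p,\lambda})_\#S\) converge to \(R_p\) in the local flat topology as \(\lambda\searrow0\).
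\item For every \(\varepsilon>0\) there is \(\bar r>0\) such that \(d(x,\spt R_p)<\varepsilon\, d(p,x)\) for all solutions \(S\) and all \(x\in\spt S\) with \(d(p,x)\geq\bar r\).
\item Every solution \(S\) satisfies \(\partial_T\spt S=\spt\bar Z\) and \(\Theta_\infty(S)=\frac1k\Mass(\bar Z)\).
\end{enumerate}
\end{theorem}

In \cite{Isl}, part (i) is misprinted with \(\Zloc{k}(\partial_TX)\) in place of \(\Zloc{k}(X)\).

We now compare the two proofs. We keep the outline of \cite{KL,Isl}: fill the spherical slices of \(R_p\) minimally, prove a filling estimate at all large scales, and pass to a limit. We also keep the mass comparison through which \cite{Isl} uses strong immovability. The savings come from three observations.

First, currents in rescaled balls can be compared with a current in an asymptotic cone directly, by evaluating them on sequences of Lipschitz functions. This notion of limit is linear, so several currents can be treated one at a time, and the limit of \(R_p\) is evident. It replaces the uniform precompactness of supports, Gromov's compactness theorem, the lifting theorem \cite[Theorem 9.3]{KL} and the uniqueness of intrinsic flat limits, all of which enter \cite[Proposition 4.1]{Isl}.

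Second, minimality then plays no role in the filling estimate. Only the bound \(\|S\|(B(p,r))\leq\frac1k\Mass(\bar Z)\,r^k\) matters. One statement therefore covers both the approximate and the actual solutions, and the induction on scales reduces to choosing the last scale at which the estimate fails.

Third, (ii) is a formal consequence of \(F_\infty(S-R_p)=0\), and the lower bounds in (iv) come from the blow-down already made. Thus the second compactness argument of \cite[Theorem 4.10]{Isl}, which builds on \cite[Theorem 7.3]{KL}, is not needed.

Besides the basic theory of currents and the cone inequality with its standard consequences, we quote only two general theorems of Wenger. Both are also used in \cite{Isl}. No result of \cite{Isl} or \cite{KL} is assumed, and we indicate where we repeat one of their arguments. Letting Lipschitz functions vary with the spaces is familiar from \cite{W06,Wrank,Sor}. Stadler \cite{Sta} has recently studied the opposite problem of lifting currents from ultralimits; we do not need his results.

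\section{Preliminaries}\label{prelim}

\subsection{Basics}

Throughout, \(X\) is a proper Hadamard space, \(p\in X\), \(k\geq1\) is an integer, and \(\omega\) denotes a non-principal ultrafilter on \(\mathbb N\). Open and closed balls are written \(U(x,r)\) and \(B(x,r)\), and \(d_x\coloneqq d(x,\cdot)\).

In a Hadamard space, let \(s\mapsto\sigma(s,x,y)\), \(s\in[0,1]\), be the geodesic from \(x\) to \(y\). The distance between two geodesics is convex in \(s\). Hence the dilation \(\varrho_{p,\lambda}\coloneqq\sigma(\lambda,p,\cdot)\) is \(\lambda\)-Lipschitz, and it multiplies distances from \(p\) by \(\lambda\). Closed balls are Hadamard spaces and \(1\)-Lipschitz retracts. We write
\[
Y_t\coloneqq(B(p,t),\,d/t)
\]
for the rescaled ball. Passing from \(B(p,t)\) to \(Y_t\) multiplies the mass of an \(m\)-current by \(t^{-m}\).

\subsection{Currents}

We use the currents of Ambrosio and Kirchheim \cite{AK} in complete metric spaces, and the local currents of Lang \cite{Lan11} in \(X\). As usual, mass measures are concentrated on their supports, which are separable, and a \(0\)-cycle has total weight zero.

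A \emph{form} is a tuple \(\alpha=(f_0,\dots,f_m)\) of Lipschitz functions with \(f_0\) bounded. A sequence of forms, possibly on different spaces, is \emph{uniform} if one constant bounds the sup norms and Lipschitz constants of all entries. For a current \(T\) of finite mass and a uniform sequence \((\alpha_j)\),
\begin{equation}\label{cont}
\alpha_j\to\alpha\ \text{ pointwise on }\spt T\quad\Longrightarrow\quad T(\alpha_j)\to T(\alpha).
\end{equation}
The same holds with \(\omega\)-limits on both sides. Indeed, along a suitable subsequence, \(T(\alpha_j)\) and the values of \(\alpha_j\) on a countable dense subset of \(\spt T\) all converge to their \(\omega\)-limits.

If \(V\) is a (locally) integral current, then for almost every \(t>0\) the restriction \(V\res B(x,t)\) is integral and
\begin{equation}\label{slice}
\partial(V\res B(x,t))=(\partial V)\res B(x,t)+\langle V,d_x,t\rangle,
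\end{equation}
where the slice \(\langle V,d_x,t\rangle\) is an integral current supported in \(\{d_x=t\}\). The coarea inequality reads \(\int_0^b\Mass(\langle V,d_x,t\rangle)\,dt\leq\|V\|(B(x,b))\).

A sequence \((T_j)\) is \emph{bounded} if \(\sup_j(\Mass(T_j)+\Mass(\partial T_j))<\infty\). The mass of an open set is lower semicontinuous under weak convergence. If \(T_n\in\Zloc{k}(X)\) have uniformly bounded mass on each ball, a subsequence converges weakly to some \(S\in\Zloc{k}(X)\) \cite[Theorem 8.10]{Lan11}. Moreover, for almost every \(t\) there is a further subsequence along which
\begin{equation}\label{restr}
T_n\res B(p,t)\ \text{ is bounded in \(\Ic{k}(X)\) and converges weakly to }\ S\res B(p,t).
\end{equation}
For this one chooses \(t\) so that a weak\(^*\) limit of the measures \(\|T_n\|\) vanishes on \(\{d_p=t\}\), and applies Fatou's lemma to the coarea inequality; cf.\ \cite[Proposition 8.3]{AK}.

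The \emph{flat norm} of \(T\in\Ic{k}(Y)\) is
\[
\Fl(T)\coloneqq\inf\{\Mass(A)+\Mass(V) : T=A+\partial V,\ A\in\Ic{k}(Y),\ V\in\Ic{k+1}(Y)\}.
\]
Note that \(|T(\alpha)|\leq c\,\Fl(T)\), where \(c\) depends only on the sup norms and Lipschitz constants of the entries of \(\alpha\). Local cycles \(T_j\) converge to \(T\) in the \emph{local flat topology} if for each compact \(K\subset X\) there are \(V_j\in\Ic{k+1}(X)\) with \((\|T_j-T-\partial V_j\|+\|V_j\|)(K)\to0\).

These are the two theorems of Wenger that we need.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{W07}}]\label{weakflat}
Let \(Y\) be a Hadamard space. If a bounded sequence \(E_j\in\Ic{k}(Y)\) converges weakly to zero, then \(\Fl(E_j)\to0\).
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{W11}}]\label{compact}
Let \(Y_j\) be complete metric spaces of uniformly bounded diameter, and let \(T_j\in\Ic{k}(Y_j)\) be a bounded sequence. After passing to a subsequence, there are a complete metric space \(Y\), isometric embeddings \(\varphi_j\colon Y_j\to Y\) and \(T'\in\Ic{k}(Y)\) such that \(\Fl(\varphi_{j\#}T_j-T')\to0\).
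\end{theorem}

\subsection{Homotopies, minimizers and fillings}

Let \(H(s,y)\), \(s\in[0,1]\), be a homotopy that is \(D\)-Lipschitz in \(s\) and \(L\)-Lipschitz in \(y\). For an integral \(m\)-current \(T\) with bounded support, \(H(T)\coloneqq H_\#(\llbracket0,1\rrbracket\times T)\) is an integral current with
\begin{equation}\label{homotopy}
\partial H(T)=H_{1\#}T-H_{0\#}T-H(\partial T),\qquad \Mass(H(T))\leq c_m DL^m\,\Mass(T);
\end{equation}
see \cite[Section 2.3]{W05}. If \(T\) is a cycle in a ball \(B(x,r)\) of a Hadamard space and \(H(s,y)=\sigma(s,x,y)\), then \(H(T)\) is the \emph{cone} over \(T\). It fills \(T\), and the \emph{cone inequality} \cite[Theorem 4.1]{W06} bounds its mass by \(\frac{r}{m+1}\Mass(T)\).

An integral current is \emph{(absolutely area) minimizing} if it has least mass among the integral currents with the same boundary. By compactness and retraction, each cycle in a closed ball of \(X\) has a minimizing filling supported in that ball. Integral restrictions of minimizers are minimizing, and so are flat limits of minimizers. Indeed, if \(T_n-T=A_n+\partial V_n\) and \(\partial T'=\partial T\), then \(\Mass(T_n)\leq\Mass(T'+A_n)\), and mass is lower semicontinuous.

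A local cycle \(S\) is \emph{minimizing} if \(S\res A\) is minimizing for every Borel set \(A\) with \(S\res A\in\Ic{k}(X)\). It suffices to check this for \(A=B(p,t)\) and almost every \(t\), since \(S\res(A\cap B(p,t))\to S\res A\) in mass.

Let \(T\) be a \(k\)-dimensional minimizer in a Hadamard space, \(x\) any point, and \(m(r)\coloneqq\|T\|(B(x,r))\). The cone inequality gives \(m(r)\leq\frac rk m'(r)\) for almost every \(r<d(x,\spt\partial T)\). For \(0<r<d(x,\spt\partial T)\) this yields \emph{monotonicity} and the \emph{lower density bound} \cite[Corollary 4.4 and the following remark]{W06}:
\begin{equation}\label{mono}
r^{-k}m(r)\ \text{ is non-decreasing},\qquad\text{and}\qquad r^{-k}m(r)\geq\theta_k\ \text{ if }x\in\spt T.
\end{equation}
Here \(\theta_k>0\) depends only on \(k\).

The quantity \(F_{x,r}(E)\) is subadditive in \(E\), depends only on \(E\) near \(B(x,r)\), and satisfies
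\begin{equation}\label{nested}
r^{k+1}F_{x,r}(E)\leq s^{k+1}F_{y,s}(E)\quad\text{whenever }B(x,r)\subset B(y,s).
\end{equation}
The next two lemmas are standard; compare \cite[Lemmas 3.4 and 5.5]{KL} and \cite[Proposition 4.1 and Lemma 4.2]{Isl}.

\begin{lemma}\label{comparison}
Let \(S,S'\in\Zloc{k}(X)\), with \(S\) minimizing. For \(x\in X\) and \(0<a<b\),
\[
\|S\|(B(x,a))\leq\|S'\|(B(x,b))+\frac{b^{k+1}}{b-a}\,F_{x,b}(S-S').
\]
\end{lemma}

\begin{proof}
Suppose that \(\spt(S-S'-\partial V)\) misses \(B(x,b)\). By \eqref{slice}, for almost every \(t\in(a,b)\) the currents \(S\res B(x,t)\) and \(S'\res B(x,t)-\langle V,d_x,t\rangle\) have the same boundary. Hence \(\|S\|(B(x,a))\leq\|S'\|(B(x,b))+\Mass(\langle V,d_x,t\rangle)\). Now average over \(t\).
\end{proof}

\begin{lemma}\label{flatF}
Let \(E\in\Ic{k}(Y_t)\) have its boundary in the sphere \(\{d_p=t\}\). If the flat norm in \(Y_t\) satisfies \(\Fl(E)<2^{-k}\theta_k\), then, as a current in \(X\), \(E\) satisfies \(F_{p,t/2}(E)\leq2^{k+1}\Fl(E)\).
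\end{lemma}

\begin{proof}
We work in \(Y_t\). Write \(E=A+\partial V\) with \(\Mass(A)+\Mass(V)<2^{-k}\theta_k\), and let \(A'\) be a minimizing filling of \(\partial A=\partial E\). As \(\Mass(A')\leq\Mass(A)\), the lower density bound shows that \(\spt A'\) misses the ball of radius \(\frac12\) about \(p\). The cone \(V'\) from \(p\) over \(A-A'\) has mass at most \(\frac2{k+1}\Mass(A)\leq\Mass(A)\). Thus \(E-\partial(V+V')=A'\) and \(\Mass(V+V')\leq\Mass(A)+\Mass(V)\).
\end{proof}

\subsection{The Tits cone and asymptotic cones}

The \emph{Tits cone} \(C_TX\) consists of the asymptote classes of constant speed rays in \(X\). For \(v\in C_TX\) and \(r\geq0\), let \(rv\) be the class obtained by multiplying the speed by \(r\), and let \(\can_q(v)\) be the position at time \(1\) of the ray in \(v\) that starts at \(q\). Put \(\pi_r(v)\coloneqq\can_p(rv)\). With the metric
\[
d_T(u,v)\coloneqq\lim_{r\to\infty}r^{-1}d(\pi_r(u),\pi_r(v)),
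\]
\(C_TX\) is a Hadamard space. The map \(\pi_r\) is \(r\)-Lipschitz, and \(h_r(v)\coloneqq rv\) multiplies all distances by \(r\). The \emph{Tits boundary} \(\partial_TX\) is the unit sphere about the class \(o\) of constant rays. For \(A\subset X\), the set \(\partial_TA\) consists of all \(u\in\partial_TX\) with \(\liminf_{r\to\infty}r^{-1}d(\pi_r(u),A)=0\). See \cite{BH,KL} for background.

Given \(0<t_j\nearrow\infty\) and \(\omega\), the ultralimit \(X_\omega\coloneqq\lim_\omega(X,d/t_j,p)\) is an \emph{asymptotic cone} of \(X\). We write \([x_j]\) for its points and \(p_\omega\coloneqq[p]\). By the definition of \(d_T\),
\[
\iota\colon C_TX\to X_\omega,\qquad\iota(v)\coloneqq[\pi_{t_j}(v)],
\]
is an isometric embedding. Neither \(X_\omega\) nor \(\iota\) depends on \(p\).

\subsection{Conical cycles}

Let \(\bar Z\in\Zc{k-1}(\partial_TX)\). Let \(\bar R\in\Ic{k}(C_TX)\) be the cone over \(\bar Z\) from \(o\), and set \(\Theta\coloneqq\Mass(\bar R)\). For \(0<r<1\) we have \(\bar R\res B(o,r)=h_{r\#}\bar R\). Hence \(\|\bar R\|(B(o,r))=\Theta r^k\), and the slice of \(\bar R\) at radius \(r\) is \(h_{r\#}\bar Z\), which has mass \(r^{k-1}\Mass(\bar Z)\). The coarea inequality and the cone inequality now give, as in \cite[Remark 3.6]{Isl},
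\begin{equation}\label{theta}
\|\bar R\|(U(o,1))=\Theta=\tfrac1k\Mass(\bar Z).
\end{equation}
The \emph{cone over \(\bar Z\) with vertex \(p\)} is the local cycle \(R_p\in\Zloc{k}(X)\) defined by \(R_p\res B(p,r)=\pi_{r\#}\bar R\) for all \(r>0\). Since \(\pi_r\) is \(r\)-Lipschitz and \(\varrho_{p,\lambda}\circ\pi_r=\pi_{\lambda r}\),
\begin{equation}\label{cone}
\|R_p\|(B(p,r))\leq\Theta r^k,\qquad(\varrho_{p,\lambda})_\#R_p=R_p\quad(0<\lambda\leq1).
\end{equation}
The following lemma holds for every \(\bar Z\). Its first part is \cite[Lemma 4.9]{Isl}, which goes back to \cite{KL}.

\begin{lemma}\label{formal}
\leavevmode
\begin{enumerate}[label=\emph{(\alph*)}]
\item \(F_\infty(R_q-R_p)=0\) for all \(q\in X\).
\item If \(S\in\Zloc{k}(X)\) and \(F_\infty(S-R_p)=0\), then \((\varrho_{p,\lambda})_\#S\to R_p\) in the local flat topology as \(\lambda\searrow0\).
\end{enumerate}
\end{lemma}

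\begin{proof}
(a) Let \(D\coloneqq d(p,q)\) and \(r>2D\). By convexity, the homotopy \(H(s,v)\coloneqq\sigma(s,\can_p(rv),\can_q(rv))\) is \(D\)-Lipschitz in \(s\) and \(r\)-Lipschitz in \(v\). By \eqref{homotopy}, \(\Mass(H(\bar R))\leq c_kD\Theta r^k\) and
\[
\partial H(\bar R)=R_q\res B(q,r)-R_p\res B(p,r)-H(\bar Z).
\]
So \(R_q-R_p-\partial H(\bar R)\) vanishes on \(U(p,r-D)\), and \(F_{p,r/2}(R_q-R_p)=O(1/r)\).

(b) Fix \(r>0\). If \(V\) fills \(S-R_p\) in \(B(p,r/\lambda)\), then by \eqref{cone} the current \((\varrho_{p,\lambda})_\#V\) fills \((\varrho_{p,\lambda})_\#S-R_p\) in \(B(p,r)\). Its mass is at most \(\lambda^{k+1}\Mass(V)\). Therefore
\[
F_{p,r}((\varrho_{p,\lambda})_\#S-R_p)\leq F_{p,r/\lambda}(S-R_p)\to0\qquad(\lambda\searrow0),
\]
which implies local flat convergence.
\end{proof}

\section{Limits of currents and strongly immovable cycles}

\subsection{Limits in an asymptotic cone}

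Let \(0<t_j\nearrow\infty\). We abbreviate \(Y_j\coloneqq Y_{t_j}\) and put \(Y_\omega\coloneqq\lim_\omega Y_j\subset X_\omega\). All these spaces have diameter at most \(2\). A uniform sequence of forms \(\alpha_j\) on \(Y_j\) defines a form \(\alpha_\omega\) on \(Y_\omega\) by \(\alpha_\omega([x_j])\coloneqq\lim_\omega\alpha_j(x_j)\).

\begin{definition}
A bounded sequence \(T_j\in\Ic{m}(Y_j)\) has the \emph{\(\omega\)-limit} \(T\in\Ic{m}(Y_\omega)\) if \(\lim_\omega T_j(\alpha_j)=T(\alpha_\omega)\) for every uniform sequence \((\alpha_j)\).
\end{definition}

Clearly \(\omega\)-limits are additive and commute with \(\partial\).

\begin{lemma}\label{elementary}
The \(\omega\)-limit is unique. The sequence \(\pi_{t_j\#}\bar R\) has the \(\omega\)-limit \(\iota_\#\bar R\), and hence \(\pi_{t_j\#}\bar Z\) has the \(\omega\)-limit \(\iota_\#\bar Z\).
\end{lemma}

\begin{proof}
Suppose that \(T\) vanishes on all forms \(\alpha_\omega\), and let \(z_1,z_2,\dots\in Y_\omega\) be points whose closure contains \(\spt T\). If \(f\) is \(L\)-Lipschitz on \(Y_\omega\), the functions \(\min_{i\leq n}(f(z_i)+L\,d_{z_i})\) are uniformly bounded, \(L\)-Lipschitz, and converge to \(f\) on \(\spt T\) as \(n\to\infty\). Each of them comes from a uniform sequence, obtained by replacing the \(z_i\) with their representatives in \(Y_j\). So \(T=0\) by \eqref{cont}, which proves uniqueness.

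The maps \(\pi_{t_j}\colon B(o,1)\to Y_j\) are \(1\)-Lipschitz. For a uniform sequence \((\alpha_j)\), the forms \(\alpha_j\circ\pi_{t_j}\) are therefore uniform, and their pointwise \(\omega\)-limit is \(\alpha_\omega\circ\iota\). Apply \eqref{cont} to \(\bar R\).
\end{proof}

We next translate Wenger's theorems into this language. The embedding in the proof of (a) is that of \cite[Proposition 2.2]{W11}. The space in the proof of (b) is a variant of the disjoint union used in \cite{W06,Wrank,Isl}.

\begin{lemma}\label{limits}
Let \(T_j\in\Ic{k}(Y_j)\) be a bounded sequence.
\begin{enumerate}[label=\emph{(\alph*)}]
\item After passing to a subsequence, \((T_j)\) has an \(\omega\)-limit \(T\) for every \(\omega\). It satisfies \(\Mass(T)\leq\liminf_j\Mass(T_j)\), and each point of \(\spt T\) equals \([x_j]\) with \(x_j\in\spt T_j\) for all large \(j\). All this remains true for further subsequences.
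\item If \((T_j)\) has the \(\omega\)-limit \(0\) for every \(\omega\), then the flat norm of \(T_j\) in \(Y_j\) tends to \(0\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a subsequence and \(Y,\varphi_j,T'\) as in Theorem~\ref{compact}. By lower semicontinuity, \(\Mass(T')\leq\liminf_j\Mass(T_j)\), and each \(z\in\spt T'\) is the limit of points \(\varphi_j(x_j)\) with \(x_j\in\spt T_j\) for large \(j\). Given \(\omega\), the formula \(e(z)\coloneqq[x_j]\) defines an isometric embedding \(e\colon\spt T'\to Y_\omega\). Put \(T\coloneqq e_\#T'\).

Let \((\alpha_j)\) be uniform. By McShane's theorem, the forms \(\alpha_j\circ\varphi_j^{-1}\) extend to a uniform sequence \((\hat\alpha_j)\) on \(Y\). On \(\spt T'\), its pointwise \(\omega\)-limit is \(\alpha_\omega\circ e\). Flat convergence gives
\[
T_j(\alpha_j)=(\varphi_{j\#}T_j)(\hat\alpha_j)=T'(\hat\alpha_j)+o(1),
\]
and \(\lim_\omega T'(\hat\alpha_j)=T(\alpha_\omega)\) by \eqref{cont}. The same argument applies to any further subsequence.

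(b) Glue all the balls \(Y_j\) together at their centres. The result is a Hadamard space \(W\) \cite[Theorem II.11.3]{BH} of diameter at most \(2\). A form \(\alpha\) on \(W\) restricts to a uniform sequence. So \(\lim_\omega T_j(\alpha)=0\) for every \(\omega\), which means that \(T_j(\alpha)\to0\). By Theorem~\ref{weakflat}, the flat norm of \(T_j\) in \(W\) tends to \(0\). Collapsing the other balls to the centre is a \(1\)-Lipschitz retraction \(W\to Y_j\), so the same holds in \(Y_j\).
\end{proof}

\subsection{Strong immovability}

\begin{definition}[{\cite[Definition 3.2]{Isl}}]\label{def:imm}
The cycle \(\bar Z\in\Zc{k-1}(\partial_TX)\) is \emph{strongly immovable} if, for all \(0<t_j\nearrow\infty\) and all \(\omega\), every \(T\in\Ic{k}(X_\omega)\) with \(\partial T=\iota_\#\bar Z\) satisfies
\[
\Mass(T)=\Mass(T-\iota_\#\bar R)+\Mass(\bar R).
\]
\end{definition}

We use this hypothesis only through the following lemma. Part (a) is the mass comparison from the proof of \cite[Proposition 4.1]{Isl}. For (b), compare \cite[Corollary 3.9]{Isl}.

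\begin{lemma}\label{rigid}
Let \(\bar Z\) be strongly immovable.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If \(P,C\in\Ic{k}(X_\omega)\) satisfy \(\partial(P+C)=\iota_\#\bar Z\), \(\Mass(P)\leq\Theta\) and \(\spt C\subset\{d_{p_\omega}=1\}\), then \(P=\iota_\#\bar R\).
\item The set \(\spt\bar Z\) is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put \(T\coloneqq P+C\). In the inequality of measures \(\|T\|\leq\|T-\iota_\#\bar R\|+\|\iota_\#\bar R\|\), both sides have the same finite total mass, so they are equal. Evaluate them on \(U\coloneqq U(p_\omega,1)\), where \(C\) vanishes. By \eqref{theta},
\[
\Theta\geq\Mass(P)\geq\|P\|(U)=\|P-\iota_\#\bar R\|(U)+\Theta.
\]
Hence \(P=\iota_\#\bar R\) on \(U\), and neither current has mass outside \(U\).

(b) By definition \(\iota_\#\bar R\) is minimizing, and hence so is \(\bar R\). If \(u\in\spt\bar Z\subset\spt\bar R\), then \(\frac12u\) lies in \(\spt\bar R\), at distance \(\frac12\) from \(\spt\bar Z\). By \eqref{mono}, \(\|\bar R\|(B(\frac12u,\delta))\geq\theta_k\delta^k\) for \(0<\delta<\frac12\). A subset of \(\spt\bar Z\) whose points are more than \(4\delta\) apart therefore has at most \(\Theta/(\theta_k\delta^k)\) elements. So \(\spt\bar Z\) is totally bounded, and it is complete.
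\end{proof}

\section{Solution of the asymptotic Plateau problem}

From now on \(\bar Z\) is strongly immovable and \(R\coloneqq R_p\). We call \(S\in\Zloc{k}(X)\) \emph{admissible} if
\[
F_\infty(S-R)=0\qquad\text{and}\qquad\|S\|(B(p,r))\leq\Theta r^k\ \text{ for all }r>0.
\]
An admissible cycle need not be minimizing. The next proposition contains the only blow-down in the proof.

\begin{proposition}\label{blowdown}
Let \(S_j\) be admissible, let \(r_j\to\infty\), and suppose that \(F_{p,3r_j}(S_j-R)\leq1\) for all \(j\). After passing to a subsequence, there are \(t_j\in(2r_j,3r_j)\) such that
\begin{enumerate}[label=\emph{(\alph*)}]
\item \(F_{p,r_j}(S_j-R)\to0\);
\item \(t_j^{-k}\|S_j\|(B(p,t_j))\to\Theta\);
\item \(\liminf_j t_j^{-1}d(\pi_{t_j}(u),\spt S_j)=0\) for every \(u\in\spt\bar Z\).
\end{enumerate}
\end{proposition}

\begin{proof}
Choose \(V_j\in\Ic{k+1}(X)\) with \(\Mass(V_j)\leq2(3r_j)^{k+1}\) such that \(\spt(S_j-R-\partial V_j)\) misses \(B(p,3r_j)\). Put \(c\coloneqq2\cdot3^{k+1}+3^k\Theta\). By the coarea inequality there is \(t_j\in(2r_j,3r_j)\) for which
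\[
P_j\coloneqq S_j\res B(p,t_j)\qquad\text{and}\qquad C_j\coloneqq\langle V_j,d_p,t_j\rangle
\]
are integral currents with \(\Mass(C_j)+r_j\Mass(\partial P_j)\leq c\,r_j^k\). We may assume that \((t_j)\) is increasing. By \eqref{slice}, \(P_j-\pi_{t_j\#}\bar R+C_j\) is a boundary, so
\begin{equation}\label{cap}
\partial(P_j+C_j)=\pi_{t_j\#}\bar Z.
\end{equation}

Regard these currents as currents in \(Y_j\). There \(\Mass(P_j)\leq\Theta\), both \(\Mass(\partial P_j)\) and \(\Mass(C_j)\) are at most \(c\), and \(\Mass(\partial C_j)\leq c+\Mass(\bar Z)\) by \eqref{cap}. Apply Lemma~\ref{limits}(a) first to \((P_j)\) and then to \((C_j)\). For the resulting subsequence and any \(\omega\), we obtain \(\omega\)-limits \(P\) and \(C\) with \(\Mass(P)\leq\Theta\) and \(\spt C\subset\{d_{p_\omega}=1\}\). By \eqref{cap} and Lemma~\ref{elementary}, \(\partial(P+C)=\iota_\#\bar Z\). Lemma~\ref{rigid}(a) therefore gives
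\[
P=\iota_\#\bar R.
\]
As \(\Mass(P)=\Theta\) and \(\iota(\spt\bar Z)\subset\spt P\), assertions (b) and (c) follow from the statements on mass and support in Lemma~\ref{limits}(a).

By Lemma~\ref{elementary}, the bounded sequence \(E_j\coloneqq P_j-\pi_{t_j\#}\bar R=(S_j-R)\res B(p,t_j)\) has the \(\omega\)-limit \(0\) for every \(\omega\). Its flat norm in \(Y_j\) tends to \(0\) by Lemma~\ref{limits}(b). So \(F_{p,t_j/2}(S_j-R)=F_{p,t_j/2}(E_j)\to0\) by Lemma~\ref{flatF}. Since \(r_j<t_j/2<2r_j\), assertion (a) follows from \eqref{nested}.
\end{proof}

\begin{proposition}\label{uniform}
For every \(\delta>0\) there is \(r_\delta>0\) such that \(F_{p,r}(S-R)\leq\delta\) for all admissible \(S\) and all \(r\geq r_\delta\).
\end{proposition}

\begin{proof}
We may assume that \(\delta\leq1\). If the claim fails, there are admissible \(S_j\) and \(r_j\to\infty\) with \(F_{p,r_j}(S_j-R)>\delta\). Since \(F_\infty(S_j-R)=0\), we can replace \(r_j\) by the largest of the numbers \(r_j,3r_j,9r_j,\dots\) that has this property. Then \(F_{p,3r_j}(S_j-R)\leq\delta\leq1\), and Proposition~\ref{blowdown}(a) gives a contradiction.
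\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first note that every solution \(S\) is admissible. Indeed, for \(\eta>1\), Lemma~\ref{comparison} and \eqref{cone} give
\[
r^{-k}\|S\|(B(p,r))\leq\Theta\eta^k+\frac{\eta^{k+1}}{\eta-1}\,F_{p,\eta r}(S-R).
\]
Letting \(r\to\infty\) and then \(\eta\to1\), we get \(\Theta_\infty(S)\leq\Theta\). Monotonicity yields the mass bound for all \(r\).

\medskip
(i) For \(n\in\mathbb N\), let \(Q_n\) be a minimizing filling of \(\partial(R\res B(p,n))\) supported in \(B(p,n)\), and put
\[
T_n\coloneqq Q_n+R\res\{d_p>n\}\in\Zloc{k}(X).
\]
Then \(T_n-R\) is a compactly supported cycle, so \(F_\infty(T_n-R)=0\). Since \(\Mass(Q_n)\leq\|R\|(B(p,n))\), the bound \(\|T_n\|(B(p,r))\leq\Theta r^k\) follows from \eqref{cone} for \(r\geq n\), and from monotonicity for \(r<n\). Thus \(T_n\) is admissible.

A subsequence converges weakly to some \(S\in\Zloc{k}(X)\). For almost every \(t\), by \eqref{restr} and Theorem~\ref{weakflat}, there is a further subsequence along which \((S-T_n)\res B(p,t)\) tends to \(0\) in the flat norm of \(Y_t\). So \(S\res B(p,t)\) is a flat limit of the minimizers \(Q_n\res B(p,t)\), and we conclude that \(S\) is minimizing.

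Along the same subsequence, \(F_{p,t/2}(S-T_n)\to0\) by Lemma~\ref{flatF}. Proposition~\ref{uniform}, applied to the \(T_n\), now gives \(F_{p,t/2}(S-R)\leq\delta\) for almost every \(t\geq2r_\delta\). By \eqref{nested} this holds for every \(t\geq2r_\delta\). Hence \(F_\infty(S-R)=0\), and \(F_\infty(S-R_q)=0\) for all \(q\) by Lemma~\ref{formal}(a).

\medskip
(ii) This is Lemma~\ref{formal}(b).

\medskip
(iii) We may assume that \(\varepsilon\leq1\). Let \(S\) be a solution, and let \(x\in\spt S\) satisfy \(\rho\coloneqq d(p,x)>0\) and \(d(x,\spt R)\geq\varepsilon\rho\). Put \(a\coloneqq\varepsilon\rho/4\), so that \(\|R\|(B(x,2a))=0\). By \eqref{mono}, Lemma~\ref{comparison} and \eqref{nested},
\[
\theta_ka^{k+1}\leq a\,\|S\|(B(x,a))\leq(2a)^{k+1}F_{x,2a}(S-R)\leq(2\rho)^{k+1}F_{p,2\rho}(S-R).
\]
Thus \(F_{p,2\rho}(S-R)>\delta\coloneqq\frac12\theta_k(\varepsilon/8)^{k+1}\). Proposition~\ref{uniform} forces \(2\rho<r_\delta\), so we can take \(\bar r\coloneqq r_\delta\).

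\medskip
(iv) Let \(S\) be a solution. Apply Proposition~\ref{blowdown} to the constant sequence \(S_j=S\) and to sufficiently large \(r_j\to\infty\). Part (b), admissibility and \eqref{theta} give \(\Theta_\infty(S)=\Theta=\frac1k\Mass(\bar Z)\). Part (c) gives \(\spt\bar Z\subset\partial_T\spt S\).

Conversely, let \(u\in\partial_T\spt S\). Choose \(s_j\to\infty\) and \(x_j\in\spt S\) with \(d(x_j,\pi_{s_j}(u))=o(s_j)\). Then \(d(p,x_j)/s_j\to1\), so by (iii) there are \(y_j\in\spt R\) with \(d(y_j,\pi_{s_j}(u))=o(s_j)\). The set
\[
K\coloneqq\{\lambda w : 0\leq\lambda\leq2,\ w\in\spt\bar Z\}
\]
is compact by Lemma~\ref{rigid}(b), and \(\spt R\cap U(p,2s_j)\subset\pi_{s_j}(K)\) by the definition of \(R\). For large \(j\) we can therefore write \(y_j=\pi_{s_j}(v_j)\) with \(v_j\in K\), and we may assume that \(v_j\to v\in K\). Then
\[
d_T(u,v)=\lim_j\frac{d(\pi_{s_j}(u),\pi_{s_j}(v))}{s_j}
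\leq\lim_j\Big(\frac{d(\pi_{s_j}(u),y_j)}{s_j}+d_T(v_j,v)\Big)=0.
\]
Hence \(u\in K\cap\partial_TX=\spt\bar Z\).
\end{proof}

\end{document}
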